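# Classification of exactly solvable quantum models of Calogero and Sutherland type with translation invariant many-particle interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in any number of variables, all Schrödinger operators with a flat kinetic term that preserve a weighted flag of polynomial spaces of normalizable states. They are the Calogero and Sutherland operators of finite and affine reflection groups. For $N\ge4$ identical particles with translation invariant forces, models of this class with more than pair interactions exist only for $N=4,5,8,9$. Four-particle interactions occur only for $N=4$.

## 1 Introduction

The rational and trigonometric models that Olshanetsky and Perelomov attached to root systems [1] are exactly solvable for a common reason. Once the ground state is factored off and invariants of the reflection group are used as coordinates, the Schrödinger operator preserves a flag of polynomial spaces [2, 4, 5, 6].

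Haschke and Rühl [3] proposed to search for new models in the opposite direction, starting from a flag preserving operator with a flat metric. They obtained two translation invariant models of four particles with four-particle forces. The rational one goes back to Wolfes [7], and both are equivalent to $B_3$ models [4]. They left open the case of more than four particles. Behind it lies the question of which models the program can produce at all.

The closest results come from the theory of diffusion operators with polynomial eigenfunctions, where curved metrics are allowed. Two variables were treated by Bakry, Orevkov and Zani [8] and, for arbitrary weights, by Orevkov, who also treated a class of domains in three variables [9]. In higher dimension Soukhanov [10] connected such operators with reflection groups when the domain is bounded and its boundary has maximal degree. Mendes and Radeschi [11] studied algebras preserved by the Laplacian, assuming from the start that they consist of polynomials in the Cartesian coordinates.

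In this work we solve the flat problem for all dimensions and all weights, on bounded and unbounded domains. We make no ansatz for the coordinates or the prepotential and assume no symmetry. Sections 3 and 4 show that every bound state model of the program belongs to a reflection group (Theorem 1). Sections 5 and 6 derive the complete list of translation invariant models of $N\ge4$ identical particles (Theorem 2). The Hamiltonians on this list are known root system models written in particle coordinates. The new result is that there are no others.

## 2 The program

We use the setting of [3], writing $z_1,\dots,z_n$ for the polynomial variables. Fix weights $p_a\in\mathbb N$ and put

$$V_M=\mathrm{span}\{z_1^{r_1}\cdots z_n^{r_n}:\ r_1p_1+\dots+r_np_n\le M\}.\tag{1}$$

Consider an operator with real polynomial coefficients

$$D=-\sum_{a,b}g^{ab}(z)\,\partial_a\partial_b+\sum_a b^a(z)\,\partial_a ,\qquad \partial_a=\partial/\partial z_a,\tag{2}$$

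and define

$$P=\det(g^{ab}),\qquad \Gamma(f,f')=\sum_{a,b}g^{ab}\,\partial_af\,\partial_bf'.\tag{3}$$

Let $\Omega$ be a connected component of $\{z\in\mathbb R^n:P\neq0\}$. The requirements are as follows.

* **(i)** $DV_M\subset V_M$ for all $M$.
* **(ii)** On $\Omega$ the matrix $g^{ab}$ is positive definite, and its inverse is a flat metric.
* **(iii)** $-D=\Delta+\Gamma(w,\cdot)$ for a real function $w$ on $\Omega$, where $\Delta$ is the Laplacian of this metric.
* **(iv)** $\int_\Omega f^2e^{w}P^{-1/2}dz<\infty$ for every polynomial $f$.

Condition (iii) is the integrability constraint of [3], with $w=-2\chi$. It gives the Schrödinger operator

$$2\mathcal H=e^{w/2}De^{-w/2}=-\Delta+U,\qquad U=\tfrac12\Delta w+\tfrac14\Gamma(w,w).\tag{4}$$

Condition (iv) says that all the states $fe^{w/2}$ are normalizable. Additive constants in $w$ and $U$ will be ignored.

Since $2\Gamma(f,f')=fDf'+f'Df-D(ff')$, condition (i) implies

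$$\Gamma(V_M,V_{M'})\subset V_{M+M'}.\tag{5}$$

We call a vector field $\sum X^a\partial_a$ *admissible* if $X^a\in V_{p_a}$ for all $a$, complex coefficients being allowed. An admissible field preserves the flag. Its divergence $\sum\partial_aX^a$ lies in $V_0$ and is therefore constant.

## 3 The metric

In this section only (i) and (ii) are used. The curvature is a rational function of $z$, so the metric is flat on the whole complex domain $\mathcal X=\{z\in\mathbb C^n:P\ne0\}$.

**The factors of the determinant.** Let $P_j$ be the irreducible factors of $P$ over $\mathbb C$. We claim that

$$P_j\ \text{ divides }\ \Gamma(P_j,z_a)\qquad\text{for all }j,a.\tag{6}$$

This was observed in examples in [3]. In [8] it is derived from self-adjointness for the factors that bound $\Omega$. Here it follows from flatness, for all factors.

Suppose (6) fails. Then there is a point $z_*$ at which $P_j=0$, no other factor vanishes, and $\Gamma(P_j,z_a)\neq0$. Solve Hamilton's equations for the polynomial Hamiltonian $\frac12\sum g^{bc}\xi_b\xi_c$, starting at $z_*$ with momentum $\xi=dz_a$. The trajectory $z(t)$ crosses $P_j=0$ transversally, so it is a geodesic in $\mathcal X$ for small complex $t\neq0$.

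Let $\zeta_1(t),\dots,\zeta_n(t)$ be the derivatives of $z(t)$ with respect to the initial position. They are holomorphic at $t=0$ and form a basis there. For $t\ne0$ they are Jacobi fields of a flat metric, so their scalar products are polynomials in $t$. But their Gram determinant equals $\det(\zeta_1,\dots,\zeta_n)^2/P(z(t))$, which has a pole at $t=0$. This contradiction proves (6).

By (5) and (6) each field $\Gamma(\ln P_j,\cdot)$ is admissible. Hence

$$\Delta=\sum_{a,b}\partial_a\,g^{ab}\partial_b-\tfrac12\Gamma(\ln P,\cdot)\tag{7}$$

preserves every $V_M$.

**Cartesian coordinates.** Choose Cartesian coordinates $y$ near a point of $\Omega$, and let $y_0$ be their value at that point. We use the iterated gradients of diffusion theory [12],

$$\Gamma_0(f,f')=ff',\qquad 2\Gamma_{k+1}(f,f')=\Delta\Gamma_k(f,f')-\Gamma_k(\Delta f,f')-\Gamma_k(f,\Delta f').\tag{8}$$

In flat space $\Gamma_k(f,f)=|\nabla^kf|^2$, the sum of the squares of all $k$-th derivatives with respect to $y$. On the other hand, (8) iterates one linear map on the finite dimensional space of bilinear maps $V_M\times V_M\to V_{2M}$. Therefore $|\nabla^kf(y_0)|\le K^{k+1}$ for each polynomial $f$, with $K$ depending on $f$.

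By Taylor's formula, $z(y)$ extends to an entire map $\mathbb C^n\to\mathbb C^n$ of exponential type, real on $\mathbb R^n$. From now on functions of $z$ are also regarded as functions of $y$. By analytic continuation,

$$\Gamma(f,f')=\nabla f\cdot\nabla f',\qquad P=J^2,\qquad J=\pm\det(\partial z/\partial y)\tag{9}$$

hold everywhere.

Put $\mathcal Y=\{y\in\mathbb C^n:J\ne0\}$. The map $z:\mathcal Y\to\mathcal X$ is a local isometry. On a ball in $\mathcal X$ with flat coordinates, any germ of an inverse is an affine function of these coordinates, so it extends to an inverse on the whole ball. Thus $z:\mathcal Y\to\mathcal X$ is a covering.

Two points of a fibre are related by a local isometry preserving $z$, and this isometry extends to $\mathbb C^n$. So the covering is regular, and its deck group is the group $G$ of complex affine isometries preserving $z$.

The same argument applies over the reals. The component $C$ of $\mathbb R^n\cap\mathcal Y$ containing $y_0$ is mapped onto $\Omega$. Points of $C$ with the same image are related by a real element of $G$.

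**The reflection group.** Since $dz=|J|\,dy$, the divergence with respect to $dz$ of a gradient field $\nabla f$ is

$$Lf=\Delta f+\nabla\ln J\cdot\nabla f.\tag{10}$$

The field $\nabla\ln J=\frac12\Gamma(\ln P,\cdot)$ is admissible, and $L\ln J=\Delta J/J$. Hence

$$\Delta J=c_0J\tag{11}$$

with a constant $c_0$. Moreover, (6) shows that $\nabla J\cdot\nabla z_a$ is divisible by $J$.

Consider a zero of $J$ at which $\nabla J\cdot\nabla J\ne0$. There $\partial z/\partial y$ has rank $n-1$. Its kernel is spanned by $\nabla J$, which is transversal to $J=0$. So $z$ is a fold: in suitable local analytic coordinates it reads

$$(t_1,t_2,\dots,t_n)\mapsto(t_1^2,t_2,\dots,t_n).\tag{12}$$

The involution $t_1\to-t_1$ preserves $z$ and is therefore an isometry (compare the double covering in [10]). It fixes a hypersurface, so it is the reflection in a hyperplane.

Call a real hyperplane $H$ a *mirror* if its reflection $s_H$ belongs to $G$. Then $J\circ s_H=-J$, so $J$ vanishes on the mirrors, and they form a locally finite family.

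Conversely, every real zero of $J$ lies on a mirror. Indeed, by (11) the spherical means of $J$ about a zero vanish. So $J$ changes sign in each neighbourhood of the zero, and the zero set has dimension $n-1$ there. By uniqueness in the Cauchy–Kovalevskaya theorem, $J$ and $\nabla J$ cannot both vanish on a hypersurface. The zero is thus a limit of real fold points, and these lie on mirrors.

The group $W$ generated by the $s_H$ is discrete, since it consists of deck transformations, and $C$ is one of its chambers. The structure theorem for discrete Euclidean reflection groups ([13], V §3 and VI §2) gives an orthogonal splitting

$$y=(u,v)\in\mathbb R^{n_1}\oplus\mathbb R^{n_2},\qquad W=W_1\times W_2 .\tag{13}$$

Here $W_1$ is finite and may have fixed vectors, while $W_2$ is an affine Weyl group with bounded alcove. With a suitable origin the mirrors are $\alpha\cdot u=0$ for $\alpha\in\Phi_1^+$ and $\alpha\cdot v\in\pi\mathbb Z$ for $\alpha\in\Phi_2^+$. Both root systems are reduced, and $\Phi_2$ is crystallographic.

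The products

$$J_1=\prod_{\alpha\in\Phi_1^+}\alpha\cdot u,\qquad J_2=\prod_{\alpha\in\Phi_2^+}\sin(\alpha\cdot v)\tag{14}$$

are anti-invariant under $W_1$ and $W_2$ respectively. They obey $\Delta J_1=0$ and, by Weyl's denominator formula, $\Delta J_2=-\lambda J_2$ with a constant $\lambda$. Fix the signs so that $J,J_1,J_2>0$ on $C$. We have obtained

$$J=J_1J_2\,h,\tag{15}$$

where $h$ is entire, $W$-invariant and nonnegative on $\mathbb R^n$.

## 4 The prepotential

We now use (iii) and (iv). The field $\Gamma(w,\cdot)=-D-\Delta$ is admissible, so $dw$ is a closed rational form with poles on $P=0$. After its residues are subtracted it has no periods on $\mathcal X$, and it then has a rational primitive. Hence

$$w=\sum_j\gamma_j\ln P_j-Q,\tag{16}$$

where $Q$ is rational with poles at most on $P=0$ (compare [8, 9]). Conjugate factors have conjugate $\gamma_j$, and $Q$ can be taken real. The field $\nabla Q$ is admissible too, so

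$$LQ=c_2\tag{17}$$

is a constant. Lemma A of the Appendix turns (iv) into the pointwise bound

$$Q\ge c\,|z|^\delta-K\quad\text{on }\Omega,\qquad c,\delta>0.\tag{18}$$

**The Jacobian.** Put $L_k=\Delta+k\,\nabla\ln(J_1J_2)\cdot\nabla$. Equations (11) and (15) give $L_2h=c_1h$ with $c_1=c_0+\lambda$. By Lemma B of the Appendix, $h$ depends only on $u$, we have $c_1\ge0$, and $h$ is constant if $c_1=0$.

Write $J=A(u)J_2(v)$. Then $\Delta A=c_1A$, and consequently $L\ln A=c_1$ and $L\ln J_2=-\lambda$. For $0<\varepsilon<1$ consider on $C$ the function

$$f_\varepsilon=\ln A+\varepsilon\ln J_2-\varepsilon Q,\qquad Lf_\varepsilon=c_1-\varepsilon(\lambda+c_2).\tag{19}$$

We show that it attains a maximum.

First, $f_\varepsilon$ is a function of $z\in\Omega$. A real element of $G$ preserves $|J|$ and $Q$. It permutes the infinite parallel families of mirrors, so it also preserves $|J_2|$.

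Next let $q=\prod p_a$ and $F=1+\sum_a z_a^{2q/p_a}\in V_{2q}$. Every element of $V_{2qm}$ is $O(F^m)$ for real $z$. By (5), $|\nabla\ln F|$ is therefore bounded on $\mathbb R^n$. Fix a point $v_*$ of the open alcove. Since the alcove is bounded, we have on $C$

$$A(u)^2=\frac{P(u,v_*)}{J_2(v_*)^2}\le KF(u,v_*)^m\le K'F(u,v)^m$$

for some $m$. Together with (18) this yields

$$f_\varepsilon\le\tfrac\varepsilon2\ln P+K\ln F-\varepsilon c|z|^\delta+K .\tag{20}$$

The right side tends to $-\infty$ at the boundary of $\Omega$ and at infinity. So $f_\varepsilon$ has an interior maximum, where $Lf_\varepsilon\le0$. Letting $\varepsilon\to0$ in (19) gives $c_1=0$. Therefore

$$J=\mathrm{const}\cdot J_1J_2,\qquad L=L_1 .\tag{21}$$

**The function $Q$.** As a function of $y\in\mathbb C^n$, $Q$ is meromorphic. The products $\nabla Q\cdot\nabla z_a$ are entire, so $J\nabla Q$ is entire by Cramer's rule. A pole of $Q$ would give $\nabla Q$ a pole of order at least two, whereas $J$ has simple zeros by (21). Hence $Q$ is entire.

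It is also $W$-invariant and bounded below on $\mathbb R^n$. By (17) and Lemma B, $Q$ is a polynomial in $u$ of degree at most two. Then (18) shows that $z(y)$ grows at most polynomially on $\mathbb R^n$.

**The deck group.** Each $P_j$ vanishes somewhere in complex $y$-space. Otherwise, being of exponential type, it would be the exponential of an affine function. Polynomial growth would then make $|P_j|$ constant on $\Omega$, which is impossible for a nonconstant polynomial.

By (21), $P_j$ therefore vanishes on a complexified mirror $H$. At a generic point of $H$ the map $z$ is a fold (12). So a small loop around $P_j=0$ has monodromy $s_H$.

The conjugates of these loops generate $\pi_1(\mathcal X)$, and $\mathcal Y$ is connected. Hence $G$ is generated by conjugates of reflections $s_H$. These conjugates are reflections in components of $J=0$, that is, in mirrors. Thus $G=W$, and $z:C\to\Omega$ is a diffeomorphism.

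The sets $\{z\in\Omega:Q\le s\}$ are bounded and so have finite volume. It follows that $\int_{Q\le s}|J_1|\,du<\infty$ for every $s$. This forces the quadratic part of $Q$ to be positive definite. The minimum of $Q$ is fixed by $W_1$, and we take it as origin:

$$Q=u\cdot\omega u,\tag{22}$$

where $\omega$ is a positive definite symmetric matrix commuting with $W_1$.

**The coordinates.** The field $\nabla Q=2\,\omega u\cdot\nabla_u$ preserves the finite dimensional spaces $V_M$. In coordinates diagonalizing $\omega$, the monomials in $u$ are its eigenfunctions, and each eigenvalue occurs finitely often. So every $z_a$ is a polynomial in $u$. The coefficients are periodic entire functions of $v$ of exponential type, hence trigonometric polynomials.

Let $\mathcal R$ be the ring of complex $W$-invariant functions that are polynomial in $u$ and trigonometric polynomial in $v$. It is freely generated by $n$ basic invariants $I$, whose Jacobian is proportional to $J_1J_2$ ([13], V §5 and VI §3).

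Thus $z=\Psi(I)$ with a polynomial map $\Psi$, which has constant nonzero Jacobian by (21). Since $G=W$, the map $\Psi$ is injective on a dense open set. Being a local homeomorphism, it is injective everywhere. An injective polynomial map of $\mathbb C^n$ has a polynomial inverse [14]. So $\mathbb C[z]=\mathcal R$.

**The potential.** For each $W$-orbit $O$ of mirrors, let $J_O$ be the product of factors $\alpha\cdot u$, $\sin\frac12\alpha\cdot v$ or $\cos\frac12\alpha\cdot v$ that vanishes simply on the mirrors of $O$ and nowhere else. Then $J_O^2\in\mathcal R$. An invariant vanishing on one mirror of $O$ is divisible by $J_O^2$. So the irreducible factors $P_j$ are, up to constants, exactly the $J_O^2$. Now (16) reads

$$e^{w/2}=\exp\left(-\tfrac12u\cdot\omega u\right)\prod_O|J_O|^{\nu_O}\tag{23}$$

with real exponents $\nu_O$.

For $i\ne j$, the polynomial $\Gamma(P_i,P_j)$ is divisible by $P_iP_j$ because of (6), and the quotient is constant because of (5). Likewise $\Gamma(Q,P_j)/P_j$ is constant, since $\nabla Q$ is admissible. Finally $L\ln|J_O|$ is constant, which now gives

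$$|\nabla\ln J_O|^2+\mathrm{const}=-\Delta\ln|J_O|=\sum_{H\in O}\mathrm{dist}(y,H)^{-2}.$$

Inserting (23) in (4) we arrive at

$$U=|\omega u|^2+\sum_O\nu_O(\nu_O-1)\sum_{H\in O}\mathrm{dist}(y,H)^{-2}.\tag{24}$$

A family of equidistant parallel mirrors sums to an inverse squared sine. We have proved:

**Theorem 1.** *Let $D$ satisfy (i)–(iv), with any $n$ and any weights. Then $\Omega$ is isometric to a chamber of a group $W_1\times W_2$, where $W_1$ is a finite reflection group and $W_2$ is an affine Weyl group. The variables $z_a$ freely generate the ring of invariants $\mathcal R$. The ground state is (23) and the potential is (24).*

The converse is known [2, 4, 5, 6]. For every such group, every such $\omega$ and all $\nu_O\ge0$, the operator belonging to (23) satisfies (i)–(iv) in the basic invariants. As weights one may take the degrees of the invariants of $W_1$ and twice the heights of the fundamental weights of $\Phi_2$.

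## 5 Models of Calogero type

Consider $N\ge4$ identical particles with positions $x_i$ and translation invariant forces. The relative coordinates

$$y_i=x_i-\frac1N\sum_jx_j\tag{25}$$

range over the Euclidean space $\sum y_i=0$ of dimension $n=N-1$. We assume that the relative Hamiltonian has the form (4) with (i)–(iv), and that $U$ is invariant under the permutation group $S_N$.

The poles of $U$ determine the sum over mirrors in (24). So this sum and the oscillator term are separately invariant. Since $S_N$ acts irreducibly, there are only two cases. Either $n_2=0$ and the oscillator term is $\omega^2\sum y_i^2$ with a number $\omega$ (Calogero type), or $n_1=0$ (Sutherland type).

In both cases let $W'$ be generated by the reflections in the mirrors on which $U$ is singular. It is normalized by $S_N$. Hence

$$\widehat W=W'S_N\tag{26}$$

is a discrete reflection group preserving $U$. The singular part of $U$ is a sum over the mirrors of $\widehat W$, with one coupling constant, possibly zero, for each orbit.

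In the Calogero case $\widehat W$ is finite and irreducible of rank $n$, and it contains $A_n$ as a reflection subgroup. We go through the classification of such groups [13].

* For $n\ge4$, the irreducible reflection subgroups of rank $n$ in $B_n$ or $D_n$ have type $B_n$ or $D_n$, not $A_n$.
* $H_3$ has no element of order 4.
* The orders of $F_4$ and $E_6$ are not divisible by 5 and 7 respectively.

Apart from $A_n$ there remain $B_3$, $H_4$, $E_7$ and $E_8$. Each does contain $A_n$ [15]. We determine their additional mirrors.

For $N=4$ we have $B_3=S_4\times\{\pm1\}$. The additional mirrors are $\xi_a=0$, where $\xi_1,\xi_2,\xi_3$ are the three forms $\frac12(x_i+x_j-x_k-x_l)$, taken up to sign. This is the model of [3, 7].

In the other cases all roots form one orbit, and we normalize them to $\alpha^2=2$. For $N=8$ and $N=9$ the root lattice of $E_{N-1}$ contains that of $A_{N-1}$ with index 2 and 3 respectively. It lies in the weight lattice of $A_{N-1}$, whose quotient by the root lattice is cyclic, so it is unique. The additional roots give, up to sign, the familiar sets of linear forms

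$$\mathcal F_8=\{y_i+y_j+y_k+y_l\}\ \ (35\text{ forms}),\qquad \mathcal F_9=\{y_i+y_j+y_k\}\ \ (84\text{ forms}).\tag{27}$$

Here and below the indices within a form are distinct.

For $N=5$ put $\tau=(1+\sqrt5)/2$. The differences $\alpha_i-\alpha_j$ of the components of a root of $H_4$ are scalar products of roots. Therefore

$$|\alpha_i-\alpha_j|\in\{0,\tau^{-1},1,\tau,2\},\qquad\sum_{i<j}(\alpha_i-\alpha_j)^2=10 .\tag{28}$$

Two consecutive gaps between distinct components add up to at least $\tau$, so three gaps would exceed 2. A single gap would have square $5/2$ or $5/3$, which is not allowed. The components thus take three values, with multiplicities $(a,b,c)$. Up to the sign of $\alpha$ there are two possibilities.

* The gaps are $(1,1)$. Then $ab+bc+4ac=10$, so $(a,b,c)=(1,3,1)$. These are the roots of $A_4$.
* The gaps are $(\tau^{-1},1)$. Then $ab\,\tau^{-2}+bc+ac\,\tau^2=10$, so $(a,b,c)=(3,1,1)$ or $(1,2,2)$.

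Altogether we find $20+40+60=120$ vectors, which must be all the roots of $H_4$. The additional forms are

$$\mathcal F_5=\{\tau y_i+\tau^{-1}y_j\}\cup\{\tau(y_i+y_j)+\tau^{-1}(y_k+y_l)\}\qquad(20+30\text{ forms}).\tag{29}$$

Besides the ordinary Calogero model we are left with

$$\mathcal H=-\tfrac12\Delta+\tfrac12\omega^2\sum_iy_i^2+g_1\sum_{i<j}(x_i-x_j)^{-2}+\tfrac14g_2\sum_{a=1}^3\xi_a^{-2}\qquad(N=4)\tag{30}$$

and

$$\mathcal H=-\tfrac12\Delta+\tfrac12\omega^2\sum_iy_i^2+g_1\Big[\sum_{i<j}(x_i-x_j)^{-2}+\sum_{\ell\in\mathcal F_N}\ell(y)^{-2}\Big]\qquad(N=5,8,9).\tag{31}$$

The couplings are $g_1=\nu_1(\nu_1-1)$ and $g_2=2\nu_2(\nu_2-1)$.

## 6 Models of Sutherland type

Now let $n_1=0$. A constant $U$ is the ordinary Sutherland potential with zero coupling. Otherwise $W'$ contains reflections in parallel mirrors, so $\widehat W$ is an irreducible affine Weyl group.

After a shift of $y$ its mirrors are $\alpha\cdot y\in\pi\mathbb Z$, where $\alpha$ runs over a reduced crystallographic root system whose Weyl group contains $S_N$. By Section 5 this system is, up to scale, $A_{N-1}$, $B_3$, $C_3$, $E_7$ or $E_8$. The noncrystallographic $H_4$ drops out.

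For $A_{N-1}$, $E_7$ and $E_8$ the mirrors form one orbit. For $B_3$ there are two orbits, $x_i-x_j\in\pi\mathbb Z$ and $\xi_a\in\pi\mathbb Z$. For $C_3$ there is a third, $\xi_a\in\frac\pi2+\pi\mathbb Z$. Besides the ordinary Sutherland model we obtain

$$\mathcal H=-\tfrac12\Delta+g_1\sum_{i<j}\frac1{\sin^2(x_i-x_j)}+\frac14\sum_{a=1}^3\Big[\frac{g_2}{\sin^2\xi_a}+\frac{g_3}{\cos^2\xi_a}\Big]\qquad(N=4)\tag{32}$$

with $g_3=2\nu_3(\nu_3-1)$, and

$$\mathcal H=-\tfrac12\Delta+g_1\Big[\sum_{i<j}\frac1{\sin^2(x_i-x_j)}+\sum_{\ell\in\mathcal F_N}\frac1{\sin^2\ell(y)}\Big]\qquad(N=8,9).\tag{33}$$

Equation (32) is the $BC_3$ model. The trigonometric interaction found in [3] is its case $g_3=0$. The result of the last two sections is:

**Theorem 2.** *Let the relative Hamiltonian of $N\ge4$ particles be permutation invariant and arise from an operator satisfying (i)–(iv). Up to a shift of the coordinates, a change of scale and an additive constant, it is the ordinary Calogero or Sutherland Hamiltonian or one of the entries of Table 1. All entries occur.*

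| $N$ | Calogero type | Sutherland type |
|---|---|---|
| 4 | (30), $B_3$ | (32), $BC_3$ |
| 5 | (31), $H_4$ | none |
| 8 | (31), $E_7$ | (33), $E_7$ |
| 9 | (31), $E_8$ | (33), $E_8$ |
| 6, 7 and $N\ge10$ | none | none |

*Table 1: All models with interactions beyond pair forces.*

## 7 Concluding remarks

Each form in $\mathcal F_5$, $\mathcal F_8$ and $\mathcal F_9$ contains all $N$ positions $x_i$ with nonzero coefficients. For $g_1\neq0$, the derivative $\partial^N U/\partial x_1\cdots\partial x_N$ therefore has poles in (31) and (33). These potentials cannot be written as sums of terms depending on fewer than $N$ particles. In particular, within the program the four-particle interactions of [3] have no analogue for any $N\ge5$.

The empirical rules of [3] are now consequences of (i)–(iv). The vectors $r^{(i)}$ of that paper are polynomial by (6). Their divergences and the cross terms $R_{ij}$, $i\ne j$, are constant. The prepotential consists of logarithms of the factors of the determinant and an oscillator term, and nothing else is possible.

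Condition (iv) cannot be omitted from Theorem 1. The variables $z=e^y$ and $z=\cosh y$ lead to Morse and hyperbolic potentials with only finitely many bound states, and we have not classified such models. Section 3 does apply to them. Since $U$ is rational in $z$ with poles on $P=0$, it is $W$-invariant and its real singularities lie on mirrors. The group (26) can be formed as before, and its linear part is one of the finite groups of Section 5. So even without (iv), the singular hyperplanes of a permutation invariant model are parallel to those found there.

Our theorems concern exact solvability in the sense of the flags (1). They make no statement about models outside this class that are solved by other means, for example by separation of variables [16].

## 8 Appendix: Two lemmas

**Lemma A.** *If $w$ has the form (16) and (iv) holds, then $Q$ obeys (18).*

*Proof.* We use two facts from real algebraic geometry [17]. Points can be chosen semialgebraically from a semialgebraic family of nonempty sets. A semialgebraic function of $t$ has a Puiseux expansion as $t\to\infty$.

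Let $z(t)$ be a semialgebraic curve in $\Omega$, with $t$ large. Then $|z(t)|$ and $|P_j(z(t))|^{-1}$ are bounded by powers of $t$. So there is a $K$ such that on the ball $B_t$ with centre $z(t)$ and radius $t^{-K}$,

$$|P_j/P_j(z(t))-1|\le\tfrac12,\qquad |Q-Q(z(t))|\le1 .$$

In particular $B_t\subset\Omega$. The derivative of $\sum\gamma_j\ln P_j$ along the curve is $O(1/t)$, so this sum is $O(\ln t)$ on $B_t$. Hence

$$\int_{B_t}(1+|z|^2)^m e^wP^{-1/2}dz\ \ge\ c_m\,t^{-K'}\,(1+|z(t)|^2)^m\,e^{-Q(z(t))},\tag{A.1}$$

where $c_m>0$ and $K'$ does not depend on $m$. By (iv) the left side is bounded in $t$.

If $Q$ were unbounded below, we could choose a curve with $Q(z(t))\le-t$. This contradicts (A.1) for $m=0$. If a set $\{Q\le s\}$ were unbounded, we could choose a curve in it with $|z(t)|\ge t$. This contradicts (A.1) for $2m>K'$.

For bounded $\Omega$ we are done. For unbounded $\Omega$, the semialgebraic function $\inf\{Q(z):z\in\Omega,\ |z|\ge r\}$ tends to $+\infty$ with $r$. It therefore eventually exceeds a positive power of $r$. ∎

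**Lemma B.** *Let $k\in\{1,2\}$. Let $f\not\equiv0$ be entire, $W$-invariant and nonnegative on $\mathbb R^n$. Suppose $L_kf=\kappa f+\kappa'$ with real constants such that $\kappa\kappa'=0$. Then $\kappa\ge0$ and $f$ does not depend on $v$. If $\kappa=0$, then $f$ is a polynomial in $u$ of degree at most two. If $\kappa=\kappa'=0$, then $f$ is constant.*

*Proof.* Split $L_k=L'+L''$ into its parts in $u$ and $v$. They are symmetric for the weights $|J_1|^k$ and $|J_2|^k$. We use two standard orthogonal systems, each complete among invariant functions.

* On the alcove we take the Jacobi polynomials $\varphi$ of $\Phi_2$ [5]. They are invariant trigonometric polynomials with $L''\varphi=-e\varphi$, where $e>0$ except for $\varphi=1$.
* On the unit sphere in $\mathbb R^{n_1}$ we take invariant homogeneous polynomials $Y$ with $L'Y=0$ [18]. The degree of $Y$ is denoted by $m$.

Assume first $n_1>0$, and put $d=n_1+k\deg J_1$. Let $f_{Y\varphi}(r)$ be the mean of $f(r\theta,v)Y(\theta)\varphi(v)$ over the sphere and the alcove, with weight $|J_1(\theta)J_2(v)|^k$. It is a power series in $r$ with the parity of $m$. Since $f\ge0$,

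$$|f_{Y\varphi}(r)|\le K_{Y\varphi}\,f_{11}(r),\qquad f_{11}\not\equiv0 .\tag{A.2}$$

Separation of variables gives

$$\Big(\frac{d^2}{dr^2}+\frac{d-1}r\frac d{dr}-\frac{m(m+d-2)}{r^2}-\kappa-e\Big)f_{Y\varphi}=\begin{cases}\kappa'&\text{if }Y=\varphi=1,\\0&\text{otherwise.}\end{cases}\tag{A.3}$$

When the right side vanishes, the power series solutions of the required parity are

$$f_{Y\varphi}=b_{Y\varphi}\,r^m\sum_{j\ge0}\frac{\big((\kappa+e)r^2/4\big)^j}{j!\,(m+d/2)_j}.\tag{A.4}$$

This Bessel series changes sign if $\kappa+e<0$. It has exponential growth rate $\sqrt{\kappa+e}$ if $\kappa+e>0$. In the one remaining case we have $\kappa=0$ and $f_{11}=b_{11}+\kappa'r^2/(2d)$.

Positivity of $f_{11}$ gives $\kappa\ge0$. Comparing growth rates in (A.2) shows that all coefficients with $e>0$ vanish, so $f$ does not depend on $v$. If $\kappa=0$, then (A.2) also removes all coefficients with $m>2$. If in addition $\kappa'=0$, it removes all those with $m>0$. The assertions follow by completeness.

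If $n_1=0$, equation (A.3) holds without the terms in $r$. For $\varphi=1$ it gives $\kappa=\kappa'=0$, and then all other coefficients vanish. ∎
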